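# Multifractal Analysis and Large Deviations for Partially Hyperbolic Systems with One-Dimensional Center

Claude

*Autonomous unpublished manuscript*

**Abstract.** We carry out the multifractal analysis of Birkhoff averages for $C^1$ partially hyperbolic diffeomorphisms with one-dimensional center and minimal strong foliations. No form of specification is assumed. For every continuous observable, the entropy of each level set is given by a variational principle over ergodic measures, and the spectrum is the maximum of two concave functions. We determine which invariant measures have generic points and compute the entropy of those points. The classical formula for this entropy fails whenever there are saddles of two indices. We also compute the unstable entropy of saturated sets with negative mean center exponent, and prove the full large deviation principle for volume.

## 1. Introduction

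Multifractal analysis sorts the points of a dynamical system by their time averages and measures the resulting sets by Bowen's topological entropy $h_B$ [Bo2]. For hyperbolic systems, and under specification-like properties, the answers are classical. The generic points of an invariant measure $\mu$ have entropy $h_\mu(f)$. A level set of a Birkhoff average has the largest entropy among the invariant measures with that average [BS, TV, PS]. Similar tools give large deviation principles [Ki, Yo].

Tian and Wu [TW] began the corresponding study of partially hyperbolic systems. Using the unstable entropies of [HHW], they proved upper bounds for saturated sets and level sets. Their lower bound for saturated sets assumes the $g$-almost product property, and they asked what holds in general. This is the essential problem, because saddles of different indices obstruct specification [SVY].

Even for a one-dimensional center, the known results are partial. Díaz, Gelfert and Rams [DGR] treated one observable, the center exponent, for a class of step skew products, and found a spectrum made of two concave pieces. For open sets of diffeomorphisms with blenders, nonhyperbolic ergodic measures are approximated by horseshoes [DGS, YZ], and the closure of the ergodic measures is a union of two convex sets [BZ]. Lower bounds for saturated sets are available for measures approximated by suitable hyperbolic subsystems; see [HT], and [HTWZ] for Lorenz attractors. Upper large deviation bounds appear in [AP, CYZ]. The remaining difficulty comes from orbits that alternate between long periods of center contraction and center expansion. A general observable does not exclude such orbits.

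In this paper we treat all observables and all invariant measures, using two ingredients. First, we count the orbit segments that are available on *every* unstable disc, whereas [TW] takes a supremum over discs. This count is superadditive, so it allows orbit gluing without specification. Second, we cut each orbit segment at a *peak*, where a small center arc is longest. The part after the peak can be reproduced on every unstable disc, and the part before it on every stable disc.

Cutting orbit segments is in the spirit of Climenhaga and Thompson [ClT], and the use of center arcs that stay short is in the spirit of Crovisier's central models [Cr]. Regularized formulas like ours have precedents in one-dimensional dynamics [ChT, CRT].

### 1.1. Results

Let $M$ be a closed connected Riemannian manifold. A $C^1$ diffeomorphism $f$ is *partially hyperbolic* (a PHD) if there is a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles such that, for a suitable metric and all unit vectors $v^\sigma\in E^\sigma(x)$,
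$$\|Dfv^s\|<\min\{1,\|Dfv^c\|\},\qquad \|Dfv^u\|>\max\{1,\|Dfv^c\|\}.$$
Let $W^s,W^u$ be the strong foliations. We write $f\in \mathrm{PH}_{\min}(M)$ if $\dim E^c=1$ and, for every $x$, both $\bigcup_{j\in\mathbb Z}W^s(f^jx)$ and $\bigcup_{j\in\mathbb Z}W^u(f^jx)$ are dense.

This holds when both foliations are minimal, which is the typical situation among robustly transitive PHDs with one-dimensional center [BDU, CP]. For instance, it holds on an open and dense subset of the $C^1$-PHDs of $\mathbb T^3$ isotopic to an Anosov automorphism [CP, Corollary D].

Let $\mathcal M(M)\supset\mathcal M_f(M)\supset\mathcal M_f^e(M)$ be the sets of all, of invariant, and of ergodic probability measures. Put $\mathcal E_n(x)=\frac1n\sum_{i<n}\delta_{f^ix}$, and let $V_f(x)$ be the set of limit points of this sequence. The *saturated set* of $K\subset\mathcal M_f(M)$ is $G_K=\{x:V_f(x)=K\}$, and $G_\mu=G_{\{\mu\}}$ is the set of generic points of $\mu$. For a continuous map $\varphi$ from $M$ to a Banach space, put $S_n\varphi=\sum_{i<n}\varphi\circ f^i$ and
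$$R_\varphi(a)=\{x:\tfrac1nS_n\varphi(x)\to a\}.$$

We use the conventions $h_B(\emptyset)=\sup\emptyset=\log0=-\infty$ and $0\cdot(-\infty)=0$. Thus our formulas also decide whether the sets are empty. Define
$$h^*(\mu)=\inf_{U}\ \sup\{h_\nu(f):\nu\in U\cap\mathcal M^e_f(M)\},$$
where $U$ runs over the neighborhoods of $\mu$.

**Theorem A.** *Let $f\in\mathrm{PH}_{\min}(M)$ and let $\varphi$ be a continuous map from $M$ to a Banach space. For every $a$,*
$$h_B(R_\varphi(a))=\lim_{r\to0}\sup\Big\{h_\nu(f):\nu\in\mathcal M^e_f(M),\ \Big|\int\varphi\, d\nu-a\Big|<r\Big\}=\max_{\int\varphi\, d\mu=a}h^*(\mu).$$
*If $\varphi$ is real valued, then for all but at most four values of $a$,*
$$h_B(R_\varphi(a))=\sup\Big\{h_\nu(f):\nu\in\mathcal M^e_f(M),\ \int\varphi\, d\nu=a\Big\}.$$

**Corollary A.1.** *For every $\mu\in\mathcal M_f(M)$ we have $h_B(G_\mu)=h^*(\mu)$. In particular, $\mu$ has a generic point if and only if it is a limit of ergodic measures.*

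Next we describe $h^*$. Put $\phi^c=\log\|Df|_{E^c}\|$, $\phi^u=\log|\det Df|_{E^u}|$, and $\chi^\sigma(\mu)=\int\phi^\sigma d\mu$. Let $h^u_\mu(f)$ be the unstable metric entropy of [HHW].

**Theorem B.** *Let $f\in\mathrm{PH}_{\min}(M)$. There are concave upper semicontinuous functions $h^-,h^+:\mathcal M_f(M)\to\{-\infty\}\cup[0,\infty)$ such that*
$$h^*=\max\{h^-,h^+\}.$$
*Moreover $h^-=-\infty$ on $\{\chi^c>0\}$, $h^+=-\infty$ on $\{\chi^c<0\}$, and*
$$h^-(\mu)\le h^u_\mu(f),\qquad h^+(\mu)\le h^u_\mu(f^{-1}).$$

**Corollary B.1.** *For every continuous $\varphi$, the spectrum $a\mapsto h_B(R_\varphi(a))$ is the maximum of two concave upper semicontinuous functions.*

Both pieces are needed. The circle bundle examples of [TY] have ergodic measures of maximal entropy with both signs of $\chi^c$, but no ergodic measure of high entropy with $\chi^c$ near $0$. For those in $\mathrm{PH}_{\min}(M)$, Theorem A shows that the spectrum of $\phi^c$ is not concave. In fact the classical theory fails in every system with two indices.

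**Corollary B.2.** *If $f\in\mathrm{PH}_{\min}(M)$ has periodic orbits with $\chi^c>0$ and with $\chi^c<0$, then some $\mu\in\mathcal M_f(M)$ satisfies $h_B(G_\mu)\le0<h_\mu(f)$.*

By [PS, Theorem 1.2], no such $f$ has the $g$-almost product property.

We turn to saturated sets. Recall from [TW] that the Bowen unstable entropy $h^u_B(Z)$ is the supremum of $h_B(Z\cap D)$ over small discs $D$ in unstable leaves.

**Theorem C.** *Let $f\in\mathrm{PH}_{\min}(M)$ and let $K\subset\mathcal M_f(M)$ be nonempty, compact and connected.*

1. *$h_B(G_K)\ge\max\{\inf_Kh^-,\ \inf_Kh^+\}$.*
2. *If $\chi^c<0$ on $K$, then for every disc $D$ in an unstable leaf,*
$$h_B(G_K)=h^u_B(G_K)=h_B(G_K\cap D)=\inf_Kh^*.$$

In (2) only the mean exponents are negative, and the measures in $K$ may have ergodic components of both signs. For these $K$, part (2) gives the exact value of the quantity considered in [TW, Question 1.1].

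**Corollary C.1.** *Suppose also that $\dim E^u=1$, $\chi^c(\mu)<0$ and $h^*(\mu)\ge0$. Then $\dim_H(G_\mu\cap W^u(x))=h^*(\mu)/\chi^u(\mu)$ for every $x$.*

Finally, we describe the statistics of finite orbits. Let $\Sigma^+(x)$ be the sum of the positive Lyapunov exponents at $x$. Let $I$ be the largest lower semicontinuous function on $\mathcal M_f(M)$ such that
$$I(\mu)\le\int\Sigma^+d\mu-h_\mu(f)\quad\text{for all }\mu,$$
and put $I=+\infty$ on measures that are not invariant.

**Theorem D.** *Let $f\in\mathrm{PH}_{\min}(M)$. For every open $\mathcal U\subset\mathcal M(M)$ and every closed $\mathcal C\subset\mathcal M(M)$,*
$$\liminf_{n\to\infty}\frac1n\log\operatorname{vol}\{\mathcal E_n\in\mathcal U\}\ge-\inf_{\mathcal U}I,\qquad \limsup_{n\to\infty}\frac1n\log\operatorname{vol}\{\mathcal E_n\in\mathcal C\}\le-\inf_{\mathcal C}I.$$

The rate function $I$ is convex, although $h^*$ need not be concave. A finite orbit can pass from center expansion to center contraction at no cost. To repeat this forever, it must also pass back, and this can cost entropy.

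### 1.2. Questions

We do not compute the entropy of every saturated set. When $K$ meets $\{\chi^c\ge0\}$ and is not a single point, we only have the lower bound in Theorem C(1).

**Question 1.1.** What are $h_B(G_K)$ and $h_B^u(G_K)$ for general $K$?

Our upper bounds use $\dim E^c=1$ in an essential way.

**Question 1.2.** Do Theorems A and D hold for typical transitive PHDs whose center has a dominated splitting into lines?

Section 2 defines the uniform unstable entropies, and Section 3 develops orbit gluing for them. Section 4 studies peaks. Theorems A, B and C are proved in Section 5, and Theorem D in Section 6.

## 2. Uniform unstable entropies

### 2.1. Preliminaries

From now on $f\in\mathrm{PH}_{\min}(M)$. Fix $\lambda<1$ bounding $\|Df|_{E^s}\|$ and $\|Df^{-1}|_{E^u}\|$. For $\sigma=s,u$, let $W^\sigma_r(x)$ be the closed ball of radius $r$ for the leaf metric $d^\sigma$. For a signed measure $\xi$ put
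$$\|\xi\|=\sup\Big\{\int\psi\,d\xi:|\psi|\le1,\ \operatorname{Lip}\psi\le1\Big\}.$$
This norm induces the weak\* topology on $\mathcal M(M)$, and $\|\delta_x-\delta_y\|\le d(x,y)$.

Put $d_n(x,y)=\max_{0\le i\le n}d(f^ix,f^iy)$, and let $B_n(x,\epsilon)$ be the open $d_n$-ball. A set is *$(n,\epsilon)$-separated* if its points have mutual $d_n$-distances greater than $\epsilon$. Let $s_n(X,\epsilon)$ be the largest cardinality of such a subset of $X$.

A PHD with one-dimensional center is entropy-expansive [CY, DFPV]. By [Bo1, Proposition 2.2], we can therefore fix $\epsilon_0>0$ with the following property. For each $\epsilon>0$, every set of $d_n$-diameter at most $2\epsilon_0$ is covered by $e^{o(n)}$ sets of $d_n$-diameter at most $\epsilon$, uniformly in the set.

Let $c_n(X)$ be the least number of sets of $d_n$-diameter at most $\epsilon_0$ that cover $X$. For fixed $0<\epsilon\le\epsilon_0$ it follows that, uniformly in $X$,
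$$e^{-o(n)}c_n(X)\le s_n(X,\epsilon)\le e^{o(n)}c_n(X).\tag{2.1}$$
Also $c_{p+q}(X\cap f^{-p}Y)\le c_p(X)\,c_q(Y)$.

We use two standard consequences of the definition of $h_B$, for $t\ge0$.

- **(B1)** If each point of $Z$ lies in infinitely many of the sets $Y_n$, and $c_n(Y_n)\le e^{nt+o(n)}$, then $h_B(Z)\le t$. This uses (2.1).
- **(B2)** Suppose that a probability measure $\xi$ is carried by $Z$ and that, for some $\epsilon>0$, $\sup_x\xi(B_n(x,\epsilon))\le e^{-nt+o(n)}$. Then $h_B(Z)\ge t$.

### 2.2. Definitions

Fix $\delta=\epsilon_0/16$. For $\mu\in\mathcal M_f(M)$ and $r>0$, let $M_n(\mu,r)=\{y:\|\mathcal E_n(y)-\mu\|<r\}$ and
$$a^u_n(\mu,r)=\min_{x\in M}s_n\big(M_n(\mu,r)\cap W^u_\delta(x),\epsilon_0\big),$$
$$a^s_n(\mu,r)=\min_{x\in M}s_n\big(M_n(\mu,r)\cap f^{-n}W^s_\delta(x),\epsilon_0\big).$$

**Definition 2.1.** The *uniform unstable* and *uniform stable entropies* of $\mu$ are
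$$H^\sigma(\mu)=\lim_{r\to0}\limsup_{n\to\infty}\frac1n\log a^\sigma_n(\mu,r),\qquad\sigma=u,s.$$
We let $h^-=H^u$ on $\{\chi^c\le0\}$ and $h^+=H^s$ on $\{\chi^c\ge0\}$. Elsewhere $h^-$ and $h^+$ equal $-\infty$.

These functions take values in $\{-\infty\}\cup[0,\infty)$. They are upper semicontinuous, because $a^\sigma_n(\mu',r)\le a_n^\sigma(\mu,2r)$ when $\|\mu'-\mu\|<r$. Replacing $f$ by $f^{-1}$ exchanges $H^u$ with $H^s$, and $h^-$ with $h^+$.

## 3. Orbit gluing for uniform unstable entropies

This section does not use minimality. If $H^\sigma(\mu)\ge0$, call an integer $\ell$ *$\sigma$-admissible for $(\mu,r)$* if
$$\lambda^\ell\le\tfrac12,\qquad \frac{2\delta}{1-\lambda}\le r\ell,\qquad a^\sigma_\ell(\mu,r)\ge e^{\ell(H^\sigma(\mu)-r)}.$$
There are arbitrarily large admissible integers.

**Lemma 3.1.** *For $1\le j\le k$ let $\ell_j$ be $\sigma$-admissible for $(\mu_j,r_j)$. Put $A_j=a^\sigma_{\ell_j}(\mu_j,r_j)$ and $t_j=\ell_1+\dots+\ell_j$. There is a set $Z$ of $A_1\cdots A_k$ points such that:*

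1. *$\|\mathcal E_{\ell_j}(f^{t_{j-1}}z)-\mu_j\|\le2r_j$ for all $z\in Z$ and all $j$;*
2. *for each $i\le k$, a set of $d_{t_i}$-diameter at most $3\epsilon_0/4$ contains at most $A_{i+1}\cdots A_k$ points of $Z$.*

*In particular $Z$ is $(t_k,3\epsilon_0/4)$-separated. If $\sigma=u$, it can be chosen in $W^u_{2\delta}(x)$ for any given $x$.*

*Proof.* Let $\sigma=u$. For each $j$ and each disc $W^u_\delta(y)$, fix an $(\ell_j,\epsilon_0)$-separated subset of $M_{\ell_j}(\mu_j,r_j)\cap W^u_\delta(y)$ with $A_j$ points. From these subsets choose successively $y_1\in W^u_\delta(x)$ and $y_{j+1}\in W^u_\delta(f^{\ell_j}y_j)$. Put $z=f^{-t_{k-1}}y_k$.

Since $\lambda^{\ell_j}\le1/2$, backward induction gives $d^u(f^{t_j}z,f^{\ell_j}y_j)\le2\delta$ for all $j$, and $z\in W^u_{2\delta}(x)$. Hence
$$d(f^{t_{j-1}+i}z,f^iy_j)\le2\delta\lambda^{\ell_j-i},\qquad0\le i\le\ell_j.$$
Summing over $i$ proves (1). If two sequences of choices first differ at step $j$, the two orbits are more than $\epsilon_0-4\delta=3\epsilon_0/4$ apart at some time in $[t_{j-1},t_j]$. This proves (2).

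For $\sigma=s$ choose $y_k,y_{k-1},\dots,y_1$ in this order, with $f^{\ell_j}y_j\in W^s_\delta(y_{j+1})$, and put $z=y_1$. The same estimates hold with $\lambda^i$ in place of $\lambda^{\ell_j-i}$, which gives (1). Two points of a set as in (2) whose choices agree at the indices $j>i$ must agree at all indices: otherwise consider the largest index at which they differ. This gives (2). ∎

**Remark 3.2.** For $\sigma=u$ the construction can be continued forever, and $\mu_j$ may depend on the earlier choices. The points $z_k$ obtained after $k$ steps converge to a point $z$ that satisfies (1) for all $j$, and
$$d(f^iz,f^iz_k)\le2\delta\lambda^{t_k-i},\qquad 0\le i\le t_k.$$
Sequences of choices that differ in the first $k$ steps give $(t_k,3\epsilon_0/4)$-separated limit points.

**Proposition 3.3.** *The function $H^\sigma$ is concave, and $H^\sigma\le h^*$. If $H^\sigma(\mu)\ge0$, every sufficiently large integer is $\sigma$-admissible for $(\mu,r)$.*

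*Proof.* By symmetry take $\sigma=u$. Let $\mu=t\mu_1+(1-t)\mu_2$ with $H^u(\mu_i)\ge0$, and let $\ell_i$ be admissible for $(\mu_i,r)$. Fix $g$ with $\lambda^g\le1/2$.

Given $x$ and a large $n$, apply Lemma 3.1 in $W^u_{2\delta}(f^gx)$, using $\lfloor tn/\ell_1\rfloor$ steps for $\mu_1$ and $\lfloor(1-t)n/\ell_2\rfloor$ steps for $\mu_2$. Then $f^{-g}Z$ is an $(n+g,3\epsilon_0/4)$-separated subset of $M_{n+g}(\mu,3r)\cap W^u_\delta(x)$. By (2.1),
$$\liminf_n\frac1n\log a^u_n(\mu,3r)\ge tH^u(\mu_1)+(1-t)H^u(\mu_2)-r.$$
Letting $r\to0$ proves concavity. The case $\mu_1=\mu_2$ gives the last assertion.

Now let $H^u(\mu)\ge0$, and repeat one admissible $\ell$ for $(\mu,r)$ forever. Let $\Lambda$ be the closure of the forward orbits of all resulting points. Then $h_{\rm top}(f|_\Lambda)\ge H^u(\mu)-r$. Moreover $\|\mathcal E_n(y)-\mu\|\le2r+4\ell/n$ for every $y\in\Lambda$. By the variational principle, $\Lambda$ carries an ergodic measure within $2r$ of $\mu$ whose entropy is at least $H^u(\mu)-2r$. ∎

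**Proposition 3.4.** *For every nonempty compact connected $K\subset\mathcal M_f(M)$ and every unstable disc $D$,*
$$h_B(G_K\cap D)\ge\inf_KH^u,\qquad h_B(G_K)\ge\inf_KH^s.$$

*Proof.* We follow the usual scheme for saturated sets [PS]. Suppose $t=\inf_KH^\sigma\ge0$. Choose $\mu_j\in K$ with $\|\mu_{j+1}-\mu_j\|\to0$ and with limit set $K$. Choose $r_j\to0$, and $\ell_j$ admissible for $(\mu_j,r_j)$. Use $\ell_j$ for $k_j$ consecutive steps, where $T_j=\sum_{i\le j}k_i\ell_i$ satisfies $T_j\ge j(T_{j-1}+\ell_{j+1})$.

Let $\xi_k$ be the uniform measure on the set given by Lemma 3.1 for the first $k$ steps, and let $\xi$ be a limit point of $(\xi_k)$. The conditions in Lemma 3.1(1) are closed, so all of them hold on $\operatorname{supp}\xi$. For $z\in\operatorname{supp}\xi$ and $T_j\le n\le T_{j+1}$ they give $\|\mathcal E_n(z)-\mu_j\|=o(1)$ as $j\to\infty$. Hence $\operatorname{supp}\xi\subset G_K$.

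The steps completed by time $n$ have total length $n-o(n)$. Since Bowen balls are open, Lemma 3.1(2) gives $\xi(B_n(y,\epsilon_0/4))\le e^{-nt+o(n)}$, uniformly in $y$. By (B2), $h_B(\operatorname{supp}\xi)\ge t$.

For $\sigma=u$ the support lies in any prescribed disc $W^u_{2\delta}(x)$. Some iterate of $D$ contains such a disc, and both $G_K$ and $h_B$ are invariant under $f$. ∎

The next result produces ergodic measures with an exactly prescribed average.

**Proposition 3.5.** *Let $\varphi:M\to\mathbb R$ be continuous, and let $a$ be interior to the interval*
$$J^\sigma=\Big\{\int\varphi\,d\mu:H^\sigma(\mu)\ge0\Big\}.$$
*If $\int\varphi\,d\mu=a$ and $t<H^\sigma(\mu)$, then there is an ergodic $\nu$ with $\int\varphi\,d\nu=a$ and $h_\nu(f)\ge t$.*

*Proof.* We may take $\sigma=u$ and $a=0$. By concavity there are $\beta>0$ and $\mu_1,\mu_2$ with
$$H^u(\mu_i)>t,\qquad\int\varphi\,d\mu_1\ge3\beta,\qquad\int\varphi\,d\mu_2\le-3\beta.$$
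Choose $r$ so small that $H^u(\mu_i)-r>t$ and that $\int\varphi$ varies by at most $\beta$ within distance $2r$ of $\mu_i$. Let $\ell$ be large and admissible for both $(\mu_i,r)$. We use Remark 3.2, with target $\mu_1$ or $\mu_2$ at each step.

Put $b_i(y)=S_\ell\varphi(f^{(i-1)\ell}y)$. By uniform continuity of $\varphi$,
$$|b_i(z_{i+N})-b_i(z)|\le\ell\theta_N,$$
where the numbers $\theta_N$ do not depend on $i$ or on the choices, $\theta_N\to0$ as $N\to\infty$, and $\theta_0\le\beta/4$ if $\ell$ is large. Choose $0=N_0<N_1<\cdots$ with $\theta_{N_q}\le2^{-q}\beta/4$. Then
$$b_i(z)=b_i(z_i)+\sum_{q\ge1}u_{i,q},\qquad u_{i,q}:=b_i(z_{i+N_q})-b_i(z_{i+N_{q-1}}),\qquad|u_{i,q}|\le2^{-q}\beta\ell.$$
The quantity
$$w_j=b_j(z_j)+\sum_{q\ge1,\ N_q<j}u_{j-N_q,q}$$
is determined by the first $j$ steps. It is bounded, positive if step $j$ uses $\mu_1$, and negative if step $j$ uses $\mu_2$. At step $j$ we use $\mu_1$ exactly when $w_1+\dots+w_{j-1}\le0$. Then the partial sums of $(w_j)$ are uniformly bounded.

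Over any $m$ consecutive indices, $\sum b_i(z)$ and $\sum w_i$ differ by at most
$$2\beta\ell\sum_{q\ge1}2^{-q}\min\{m,N_q\}=o(m).$$
Hence $\frac1nS_n\varphi\to0$ uniformly on the closure $\Lambda$ of the forward orbits of all the points $z$. Each step offers more than $e^{\ell t}$ choices, so $h_{\rm top}(f|_\Lambda)>t$. The variational principle on $\Lambda$ gives $\nu$. ∎

## 4. Peaks of orbit segments

A *center arc* is a compact $C^1$ curve $J$ tangent to $E^c$. We write $|J|$ for its length. Center arcs start at every point by Peano's theorem, and we do not need them to be unique. Below, $\rho>0$ is small.

**Definition 4.1.** A point $x$ is *$(m,\rho)$-stable* if it lies on a center arc $J$ with
$$\max_{0\le k\le m}|f^kJ|=|J|=\rho.$$
It is *$(m,\rho)$-unstable* if it lies on a center arc $J$ with
$$\max_{0\le k\le m}|f^kJ|=|f^mJ|=\rho.$$

Thus $x$ is unstable exactly when $f^mx$ is stable for $f^{-1}$. Let $\omega$ be the modulus of continuity of $\phi^c$. Comparing $|f^mJ|$ with $|J|$ gives
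$$S_m\phi^c(x)\le m\omega(\rho)\ \text{ for stable }x,\qquad S_m\phi^c(x)\ge-m\omega(\rho)\ \text{ for unstable }x.\tag{4.1}$$

**Lemma 4.2.** *For all $x$ and $n$ there is $p\in[0,n]$, called a peak, such that $x$ is $(p,\rho)$-unstable and $f^px$ is $(n-p,\rho)$-stable.*

*Proof.* Take a center arc of length $\rho$ starting at $x$, and let $J_s$ be its initial subarc of length $s$. The function $s\mapsto\max_{0\le k\le n}|f^kJ_s|$ is continuous, vanishes at $0$, and is at least $\rho$ at $s=\rho$. Choose $s$ where it equals $\rho$, and an index $p$ attaining the maximum. ∎

**Lemma 4.3.** *There is $N_\rho$ such that, for every $m$, every $(m,\rho)$-stable $x$ and every $y\in M$, there are $0\le N\le N_\rho$ and $z\in W^u_\delta(y)$ with $d_m(f^Nz,x)\le2\rho$.*

*Proof.* Let $J$ be the arc in Definition 4.1, and let $b$ be its midpoint. We claim that there is a constant $c>0$, depending only on $f$, such that
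$$d(y',b)\le c\rho\quad\Longrightarrow\quad W^u_\rho(y')\cap W^s_\rho(w)\ne\emptyset\ \text{ for some }w\in J.\tag{4.2}$$

Work in the exponential chart at $b$, with coordinates $E^s(b)\oplus E^c(b)\oplus E^u(b)$. For small $\rho$, the arc $J$ and the nearby local strong leaves are graphs of arbitrarily small slope over the corresponding coordinate spaces. For $v=(v^s,v^c,v^u)$ with $\|v\|\le c'\rho$, where $c'$ is a small constant, define $\Phi(v)$ as follows. Starting at $b$, move along $J$ until the center coordinate has changed by $v^c$. Then move along a stable leaf until the stable coordinate has changed by $v^s$. Finally move along an unstable leaf until the unstable coordinate has changed by $v^u$.

The map $\Phi$ is continuous and $\|\Phi(v)-v\|\le\|v\|/2$. By Brouwer's theorem its image contains the ball of radius $c'\rho/2$. This proves (4.2).

By the minimality assumption, continuity of $W^u$ and compactness, there are $L$ and $R$ such that $\bigcup_{|j|\le L}W^u_R(f^jy)$ is $c\rho$-dense for every $y$. Choose $N_0>L$ with $\lambda^{N_0-L}(R+\rho)\le\delta$, and put $N_\rho=N_0+L$.

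For some $N\in[N_0-L,N_0+L]$ there is $y'\in W^u_R(f^Ny)$ within $c\rho$ of $b$. Then $W^u_\rho(y')\subset f^NW^u_\delta(y)$. By (4.2) there is $z\in W^u_\delta(y)$ with $f^Nz\in W^s_\rho(w)$ for some $w\in J$. Thus $d(f^{N+i}z,f^ix)\le\rho+|f^iJ|\le2\rho$ for $0\le i\le m$. ∎

**Lemma 4.4.** *Let $\mu\in\mathcal M_f(M)$ and let $t>h^-(\mu)$ be real. For all sufficiently small $r$, all $\rho<r$ and all large $m$,*
$$c_m\big(\{x\in M_m(\mu,r):x\text{ is }(m,\rho)\text{-stable}\}\big)\le e^{mt}.$$
*The same holds for unstable points if $t>h^+(\mu)$.*

When $h^\mp(\mu)=-\infty$ we may take $t=-1$, and the set is then empty.

*Proof.* By symmetry it suffices to treat stable points. If $\chi^c(\mu)>0$, the set is empty for small $r$ by (4.1).

Otherwise $h^-(\mu)=H^u(\mu)$. Take $r\le\epsilon_0/8$ so small that $\limsup\frac1n\log a^u_n(\mu,4r)<t$. Let $S$ be an $(m,\epsilon_0)$-separated subset of the set in question, and let $y\in M$. Apply Lemma 4.3 to each point of $S$. At least $\#S/(N_\rho+1)$ of these points have the same value of $N$.

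The corresponding points $z\in W^u_\delta(y)$ are $(m+N_\rho,\epsilon_0/2)$-separated. For large $m$ they lie in $M_{m+N_\rho}(\mu,4r)$. Since $y$ is arbitrary, (2.1) gives
$$\#S\le e^{o(m)}a^u_{m+N_\rho}(\mu,4r).$$
Another application of (2.1) finishes the proof. ∎

We can now classify all orbit segments.

**Proposition 4.5.** *For every $\eta>0$ there is a finite set $\mathcal F\subset\mathcal M_f(M)$ with the following property. For all large $n$, $M$ is a union of sets $X=X_n(p,\mu^+,\mu^-)$, indexed by $0\le p\le n$ and $\mu^\pm\in\mathcal F$, such that*
$$c_n(X)\le\exp\big(p\,h^+(\mu^+)+(n-p)\,h^-(\mu^-)+\eta n\big)\tag{4.3}$$
*and, for $x\in X$,*
$$\Big\|\sum_{0\le i<p}\delta_{f^ix}-p\mu^+\Big\|\le\eta n,\qquad\Big\|\sum_{p\le i<n}\delta_{f^ix}-(n-p)\mu^-\Big\|\le\eta n.\tag{4.4}$$

*Proof.* For each $\mu$ choose $r(\mu)<\eta/2$ for which Lemma 4.4 holds for both signs. Here we take $t=h^\pm(\mu)+\eta/2$, or $t=-1$ when $h^\pm(\mu)=-\infty$. Choose a finite set $\mathcal F$ such that the open balls of radius $r(\mu)$ about its points cover $\mathcal M_f(M)$. Fix $\rho$ smaller than all these radii.

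There is $m_0$ such that, for $m\ge m_0$, every $\mathcal E_m(x)$ lies in one of these balls and the bounds of Lemma 4.4 hold. Let $n\ge2m_0$, and cut each orbit segment of length $n$ at a peak $p$.

If both pieces have length at least $m_0$, choose $\mu^+$ and $\mu^-$ whose balls contain the empirical measures of the first and second piece. Then (4.4) holds. Lemma 4.4 and submultiplicativity of $c_n$ give (4.3).

If one piece is shorter than $m_0$, choose the measure of the other piece in the same way, and assign the point to the index $p=0$ or $p=n$, as appropriate. The remaining measure is arbitrary. This changes the covering numbers by a bounded factor and the sums in (4.4) by a bounded amount. Both errors are absorbed by $\eta n/2$. ∎

## 5. Entropies of level sets and saturated sets

### 5.1. Proofs of Theorems A and B

Put $\bar h=\max\{h^-,h^+\}$. By Proposition 3.3, $h^\pm$ are concave and $\bar h\le h^*\le h_{\rm top}(f)$.

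**Proposition 5.1.** *With $\varphi$ as in Theorem A,*
$$h_B(R_\varphi(a))\le t:=\max\Big\{\bar h(\mu):\int\varphi\,d\mu=a\Big\}.$$

*Proof.* Fix a real $t'>t$, with $t'=-1$ if $t=-\infty$. The map $\mu\mapsto\int\varphi\,d\mu$ is uniformly continuous on $\mathcal M(M)$. By compactness and upper semicontinuity, there is $\theta>0$ such that $\bar h(\mu)<t'$ whenever $|\int\varphi\,d\mu-a|\le\theta$.

Fix $0<\kappa<1/2$. Take $\eta$ so small that $\|\mu-\mu'\|\le\eta/\kappa$ implies $|\int\varphi\,d(\mu-\mu')|\le\theta/2$. Each point of $R_\varphi(a)$ lies, for all large $n$, in
$$Y_n=\Big\{x:\max_{k\le n}|S_k\varphi(x)-ka|\le\kappa\theta n/4\Big\}.$$
For $x\in Y_n$, the average of $\varphi$ over any subinterval of $[0,n)$ of length at least $\kappa n$ is within $\theta/2$ of $a$.

Suppose that $Y_n$ meets $X_n(p,\mu^+,\mu^-)$. By (4.4), $h^+(\mu^+)<t'$ if $p\ge\kappa n$, and $h^-(\mu^-)<t'$ if $n-p\ge\kappa n$. At least one of these cases occurs.

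If $t=-\infty$, then (4.3) shows that this set $X_n(p,\mu^+,\mu^-)$ is empty, a contradiction. So $Y_n$ is empty for large $n$, and so is $R_\varphi(a)$. Otherwise $t'>0$, and
$$c_n(Y_n)\le(n+1)(\#\mathcal F)^2\exp\big(n(t'+\kappa h_{\rm top}(f)+\eta)\big).$$
Apply (B1), and let $\eta\to0$, $\kappa\to0$ and $t'\to t$. ∎

Take $\varphi(x)=\delta_x$, with values in the completion of the space of signed measures under $\|\cdot\|$. Then $R_\varphi(\mu)=G_\mu$. Propositions 3.4 and 5.1 therefore give
$$h_B(G_\mu)=\bar h(\mu)\qquad\text{for every }\mu\in\mathcal M_f(M).\tag{5.1}$$

*Proof of Theorem B and Corollary A.1.* For ergodic $\nu$, Bowen's theorem [Bo2] says that $h_B(G_\nu)=h_\nu(f)$. So $\bar h(\nu)=h_\nu(f)$ by (5.1). Upper semicontinuity of $\bar h$ gives $h^*\le\bar h$, and hence $h^*=\bar h$. With (5.1), this proves Corollary A.1.

By [TW, Corollary C.1], $h^u_B(G_\mu)\le h^u_\mu(f)$ for every invariant $\mu$. Proposition 3.4 then gives $h^-(\mu)\le H^u(\mu)\le h^u_\mu(f)$. Applying this to $f^{-1}$ gives the bound for $h^+$. ∎

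*Proof of Theorem A.* We have $G_\mu\subset R_\varphi(a)$ whenever $\int\varphi\,d\mu=a$. So Corollary A.1 and Proposition 5.1 give
$$h_B(R_\varphi(a))=\max_{\int\varphi\,d\mu=a}h^*(\mu).$$
This maximum equals the limit in the statement, by compactness of $\mathcal M_f(M)$ and the definition of $h^*$.

Now let $\varphi$ be real valued, and suppose that $a$ is not an endpoint of $J^u$ or $J^s$. The supremum over ergodic measures with average $a$ is at most $h_B(R_\varphi(a))$ by the first part. If the latter is finite, it equals $H^\sigma(\mu)$ for some $\sigma$ and some $\mu$ with average $a$. Then $a$ is interior to $J^\sigma$, and Proposition 3.5 gives the reverse inequality. ∎

*Proof of Corollary B.1.* The two functions are $a\mapsto\max\{h^\pm(\mu):\int\varphi\,d\mu=a\}$. ∎

*Proof of Corollary B.2.* We construct a horseshoe without strong connections, in the sense of [BC]. Let $O$ be a periodic orbit with $\chi^c>0$, and let $q\in O$. The local unstable manifold of $q$ is tangent to $E^c\oplus E^u$, and the strong unstable leaves of $O$ meet it in a hypersurface. Since $W^s(O)$ is dense, there is a transverse homoclinic point $z$ of $O$ outside these leaves.

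Let $\Lambda_0$ be the union of $O$ and the orbit of $z$. No strong unstable leaf contains two points of $\Lambda_0$. Indeed, suppose that a leaf contains $f^iz$ and $f^jz$ with $i<j$. Then $f^{i-j}$ contracts this leaf to a fixed point, which must belong to $O$. This contradicts the choice of $z$. A leaf also cannot contain two periodic points, or both a point of $O$ and an iterate of $z$.

The pairs $(y,y')$ on a common leaf with $1\le d^u(y,y')\le\max\|Df\|$ form a compact set. It misses $\Lambda_0\times\Lambda_0$, so it misses $U\times U$ for some neighborhood $U$ of $\Lambda_0$. Every pair of distinct points on a leaf has an iterate in this compact set. Thus every invariant subset of $U$ meets each leaf at most once.

By the Birkhoff–Smale theorem, $U$ contains a horseshoe $\Lambda$ carrying a measure $\nu$ of positive entropy. Let $\nu'$ be a periodic measure with $\chi^c(\nu')<0$. Put $\mu=t\nu+(1-t)\nu'$, with $t>0$ so small that $\chi^c(\mu)<0$. Then $h_\mu(f)>0$.

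The measure $\mu$ is carried by a set meeting each unstable leaf in at most two points. Unstable metric entropy is at most the Bowen unstable entropy of any set of full measure [TW, Corollary A.1], so $h^u_\mu(f)=0$. Therefore $h_B(G_\mu)=h^-(\mu)\le0$. ∎

### 5.2. Proof of Theorem C

Part (1) follows from Proposition 3.4. In part (2) we have $h^*=h^-=H^u$ on $K$, so the same proposition gives $h_B(G_K\cap D)\ge\inf_Kh^*$. It remains to prove $h_B(G_K)\le h^-(\mu)$ for each $\mu\in K$.

Choose $\beta>0$ with $\chi^c\le-3\beta$ on $K$. Take a real $t>h^-(\mu)$, with $t=-1$ if $h^-(\mu)=-\infty$. Take $r$ as in Lemma 4.4, and $\rho<r$ with $\omega(\rho)<\beta$.

Let $x\in G_K$. Then $S_p\phi^c(x)\le-2\beta p$ for all large $p$. By (4.1), the peaks of $x$ are bounded independently of the length of the segment. Since $\mu\in V_f(x)$, the point $x$ lies in infinitely many of the sets
$$Y_n=\bigcup_{p\le\sqrt n}f^{-p}\{y\in M_{n-p}(\mu,r):y\text{ is }(n-p,\rho)\text{-stable}\}.$$
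Lemma 4.4 gives $c_n(Y_n)\le e^{nt+o(n)}$, and $Y_n$ is eventually empty if $t=-1$. Now apply (B1). ∎

*Proof of Corollary C.1.* Fix $\eta>0$ and a sufficiently small $\epsilon>0$. For $y\in G_\mu$ and $n\ge n(y)$, the set $B_n(y,\epsilon)\cap W^u_\epsilon(y)$ lies between the two intervals about $y$ of radii $e^{-n(\chi^u(\mu)\pm\eta)}$. Split $G_\mu$ into countably many sets on which $n(y)$ is bounded. On each of them, covers by Bowen balls and covers by these intervals can be converted into one another. Letting $\eta\to0$, we obtain
$$\dim_H(G_\mu\cap D)=h_B(G_\mu\cap D)/\chi^u(\mu)$$
for every small unstable disc $D$. Apply Theorem C(2). ∎

## 6. Large deviations for volume

### 6.1. The volume of Bowen balls

Put $\Psi_n(x)=S_n\phi^u(x)+\max_{0\le k\le n}S_k\phi^c(x)$.

**Lemma 6.1.** *For every $\eta>0$ and every sufficiently small $\epsilon>0$, the following holds for all large $n$ and all $x$:*
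$$\big|\log\operatorname{vol}B_n(x,\epsilon)+\Psi_n(x)\big|\le\eta n.$$

*Proof.* Fix $\kappa>0$. For small $\epsilon$, write $f$ in the exponential charts at $f^kx$ and $f^{k+1}x$. By a cutoff, it agrees on the $\epsilon$-ball with a $C^1$ map $F_k:T_{f^kx}M\to T_{f^{k+1}x}M$ such that $F_k(0)=0$ and $\|DF_k-D_{f^kx}f\|\le\kappa$ everywhere.

For $v\in T_xM$ let $v_k=F_{k-1}\circ\dots\circ F_0(v)$. The Bowen ball corresponds to $B=\{v:\|v_k\|<\epsilon,\ 0\le k\le n\}$. Let $p$ maximize $S_k\phi^c(x)$ over $0\le k\le n$, and define
$$\Theta(v)=(\pi^sv_0,\ \pi^cv_p,\ \pi^uv_n),$$
where $\pi^\sigma$ are the projections of the splitting.

First replace the $F_k$ by arbitrary linear maps $A_k$ within $\kappa$ of $D_{f^kx}f$, and call the resulting linear map $\Theta_A$. We claim that
$$\big|\log|\det\Theta_A|-\Psi_n(x)\big|\le\theta n+C,\qquad\max_k\|v_k\|\le Ce^{\theta n}\|\Theta_Av\|,\tag{6.1}$$
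where $C$ depends only on $f$, and $\theta\to0$ as $\kappa\to0$.

Push $E^u(x)$ and $(E^c\oplus E^u)(x)$ forward by the $A_k$, obtaining spaces $G^u_k\subset G^{cu}_k$. Pull $E^s(f^nx)$ and $(E^s\oplus E^c)(f^nx)$ back, obtaining $G^s_k\subset G^{cs}_k$. Put $G^c_k=G^{cu}_k\cap G^{cs}_k$. By invariance of narrow cone fields, $G^s_k\oplus G^c_k\oplus G^u_k$ is close to the splitting at $f^kx$, uniformly in $k$ and $n$. So $A_k$ contracts $G_k^s$ and expands $G_k^u$. Its logarithmic Jacobians on $G_k^c$ and $G_k^u$ are within $\theta/2$ of $\phi^c(f^kx)$ and $\phi^u(f^kx)$.

By construction, $\pi^sv_0$ depends only on the $G^s$-component of $v$, and $\pi^uv_n$ only on its $G^u$-component. Thus $\Theta_A$ is block triangular, which gives the first estimate in (6.1).

The $G^s$-component at time $0$ and the $G^u$-component at time $n$ are $O(\|\Theta_Av\|)$. Hence these two components are $O(\|\Theta_Av\|)$ at all times, and so is the $G^c$-component at time $p$. By the choice of $p$, the latter grows by at most $e^{\theta n}$ in either direction of time. This gives the second estimate.

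Apply (6.1) to $A_k=DF_k(v_k)$, and also to $A_k=\int_0^1DF_k(v'_k+s(v_k-v'_k))\,ds$. The first choice shows that $\Theta$ is a local diffeomorphism and estimates its Jacobian. The second gives
$$\max_k\|v_k-v'_k\|\le Ce^{\theta n}\|\Theta(v)-\Theta(v')\|.$$
So $\Theta$ is injective and proper, and hence a diffeomorphism onto its target space. The set $\Theta(B)$ contains a ball of radius $C^{-1}\epsilon e^{-\theta n}$ and lies in a ball of radius $O(\epsilon)$. The change of variables formula proves the lemma once $\kappa$ is small. ∎

### 6.2. Proof of Theorem D

Put $g^+=h^+-\chi^u-\chi^c$ and $g^-=h^--\chi^u$. For $\mu\in\mathcal M_f(M)$ define
$$\Gamma(\mu)=\max\big\{tg^+(\mu^+)+(1-t)g^-(\mu^-):\ \mu=t\mu^++(1-t)\mu^-\big\},$$
where $t\in[0,1]$ and $\mu^\pm\in\mathcal M_f(M)$. Since $g^\pm$ are concave and upper semicontinuous, so is $\Gamma$.

**Lemma 6.2.** *We have $\Gamma=-I$ on $\mathcal M_f(M)$.*

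*Proof.* Let $F(\mu)=h_\mu(f)-\int\Sigma^+d\mu$. This function is affine, so its upper semicontinuous envelope $-I$ is concave. For ergodic $\nu$ we have $F(\nu)=h_\nu(f)-\chi^u(\nu)-\max\{\chi^c(\nu),0\}$. Theorem B therefore gives
$$\max\{g^+,g^-\}(\mu)=h^*(\mu)-\chi^u(\mu)-\max\{\chi^c(\mu),0\}=\inf_{U\ni\mu}\ \sup_{U\cap\mathcal M^e_f(M)}F.$$
Hence $g^\pm\le-I$, and concavity gives $\Gamma\le-I$.

The same identity gives $\Gamma\ge F$ on ergodic measures. The function $F$ is the integral of its values over the ergodic decomposition. Jensen's inequality for the concave upper semicontinuous function $\Gamma$ thus gives $\Gamma\ge F$ everywhere. Therefore $\Gamma\ge-I$. ∎

*The upper bound.* Fix $\eta>0$, take $\epsilon\le\epsilon_0$ as in Lemma 6.1, and apply Proposition 4.5. Suppose that $X=X_n(p,\mu^+,\mu^-)$ meets $\{\mathcal E_n\in\mathcal C\}$. By (4.4), the measure $\mu=\frac pn\mu^++(1-\frac pn)\mu^-$ is within $2\eta$ of $\mathcal C$. Moreover, for $x\in X$,
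$$\Psi_n(x)\ge S_n\phi^u(x)+S_p\phi^c(x)\ge n\chi^u(\mu)+p\chi^c(\mu^+)-n\,o_\eta(1).$$
Here $o_\eta(1)\to0$ as $\eta\to0$, by uniform approximation of $\phi^u$ and $\phi^c$ by Lipschitz functions.

By (2.1), $X$ is covered by $e^{o(n)}c_n(X)$ balls $B_n(x,\epsilon)$ with centers in $X$. By (4.3) and Lemma 6.1, their total volume is at most
$$\exp\big(n(\Gamma(\mu)+o_\eta(1))+o(n)\big).$$
There are only $O(n)$ sets $X$. Let $n\to\infty$ and then $\eta\to0$. Upper semicontinuity of $\Gamma$ and Lemma 6.2 give the upper bound.

*The lower bound.* Let $\mu\in\mathcal U$ be invariant, and choose $t,\mu^+,\mu^-$ attaining $\Gamma(\mu)$. If $t\in\{0,1\}$, omit the corresponding empty stage below. Fix a small $r>0$. Let $\ell^+$ be $s$-admissible for $(\mu^+,r)$, and let $\ell^-$ be $u$-admissible for $(\mu^-,r)$.

For large $n$, apply Lemma 3.1 with $\sigma=s$ and $\lfloor tn/\ell^+\rfloor$ steps for $\mu^+$. This gives a set $Z^+$ of orbit segments of length $p=tn+O(1)$. For each $y\in Z^+$, apply the lemma with $\sigma=u$ and $\lfloor(1-t)n/\ell^-\rfloor$ steps for $\mu^-$. This gives $Z_y\subset W^u_{2\delta}(f^py)$. Put
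$$Z=\bigcup_{y\in Z^+}f^{-p}Z_y.$$

A point $z\in f^{-p}Z_y$ satisfies $d(f^iz,f^iy)\le2\delta\lambda^{p-i}$ for $0\le i\le p$. Hence $Z$ is $(n,\epsilon_0/2)$-separated, and
$$\#Z\ge\exp\big(n(th^+(\mu^+)+(1-t)h^-(\mu^-)-2r)\big).$$
For $z\in Z$ and $k\le n$,
$$\Big\|\sum_{i<k}\delta_{f^iz}-\min\{k,p\}\mu^+-\max\{k-p,0\}\mu^-\Big\|\le3rn.$$
Since $\chi^c(\mu^+)\ge0\ge\chi^c(\mu^-)$, it follows that
$$\Psi_n(z)\le n\big(\chi^u(\mu)+t\chi^c(\mu^+)+o_r(1)\big).$$

Choose $\epsilon\le\min\{r,\epsilon_0/4\}$ as in Lemma 6.1 with $\eta=r$. The balls $B_n(z,\epsilon)$, $z\in Z$, are disjoint. They lie in $M_n(\mu,5r)$, which is contained in $\{\mathcal E_n\in\mathcal U\}$ for small $r$. Thus
$$\liminf_{n\to\infty}\frac1n\log\operatorname{vol}\{\mathcal E_n\in\mathcal U\}\ge\Gamma(\mu)-o_r(1).$$
Letting $r\to0$ and using Lemma 6.2 completes the proof of Theorem D. ∎

## References

[AP] V. Araújo and M. J. Pacifico, *Large deviations for non-uniformly expanding maps*, J. Stat. Phys. 125 (2006).

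[BS] L. Barreira and B. Saussol, *Variational principles and mixed multifractal spectra*, Trans. Amer. Math. Soc. 353 (2001).

[BC] C. Bonatti and S. Crovisier, *Center manifolds for partially hyperbolic sets without strong unstable connections*, J. Inst. Math. Jussieu 15 (2016).

[BDU] C. Bonatti, L. J. Díaz and R. Ures, *Minimality of strong stable and unstable foliations for partially hyperbolic diffeomorphisms*, J. Inst. Math. Jussieu 1 (2002).

[BZ] C. Bonatti and J. Zhang, *Periodic measures and partially hyperbolic homoclinic classes*, Trans. Amer. Math. Soc. 372 (2019).

[Bo1] R. Bowen, *Entropy-expansive maps*, Trans. Amer. Math. Soc. 164 (1972).

[Bo2] R. Bowen, *Topological entropy for noncompact sets*, Trans. Amer. Math. Soc. 184 (1973).

[CRT] Y. M. Chung, J. Rivera-Letelier and H. Takahasi, *Large deviation principle in one-dimensional dynamics*, Invent. Math. 218 (2019).

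[ChT] Y. M. Chung and H. Takahasi, *Multifractal formalism for Benedicks–Carleson quadratic maps*, Ergodic Theory Dynam. Systems 34 (2014).

[ClT] V. Climenhaga and D. J. Thompson, *Beyond Bowen's specification property*, Lecture Notes in Math. 2290 (2021).

[CY] W. Cowieson and L.-S. Young, *SRB measures as zero-noise limits*, Ergodic Theory Dynam. Systems 25 (2005).

[Cr] S. Crovisier, *Birth of homoclinic intersections: a model for the central dynamics of partially hyperbolic systems*, Ann. of Math. 172 (2010).

[CP] S. Crovisier and R. Potrie, *Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms*, arXiv:2607.04496.

[CYZ] S. Crovisier, D. Yang and J. Zhang, *Empirical measures of partially hyperbolic attractors*, Comm. Math. Phys. 375 (2020).

[DFPV] L. J. Díaz, T. Fisher, M. J. Pacifico and J. L. Vieitez, *Entropy-expansiveness for partially hyperbolic diffeomorphisms*, Discrete Contin. Dyn. Syst. 32 (2012).

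[DGR] L. J. Díaz, K. Gelfert and M. Rams, *Entropy spectrum of Lyapunov exponents for nonhyperbolic step skew-products and elliptic cocycles*, Comm. Math. Phys. 367 (2019).

[DGS] L. J. Díaz, K. Gelfert and B. Santiago, *Weak\* and entropy approximation of nonhyperbolic measures: a geometrical approach*, Math. Proc. Cambridge Philos. Soc. 169 (2020).

[HT] X. Hou and X. Tian, *Entropy of irregular points that are not uniformly hyperbolic*, arXiv:2111.08325.

[HHW] H. Hu, Y. Hua and W. Wu, *Unstable entropies and variational principle for partially hyperbolic diffeomorphisms*, Adv. Math. 321 (2017).

[HTWZ] Z. Huang, X. Tian, X. Wang and X. Zhao, *Topological entropy of saturated sets for Lorenz attractors*, arXiv:2610.18148.

[Ki] Y. Kifer, *Large deviations in dynamical systems and stochastic processes*, Trans. Amer. Math. Soc. 321 (1990).

[PS] C.-E. Pfister and W. G. Sullivan, *On the topological entropy of saturated sets*, Ergodic Theory Dynam. Systems 27 (2007).

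[SVY] N. Sumi, P. Varandas and K. Yamamoto, *Partial hyperbolicity and specification*, Proc. Amer. Math. Soc. 144 (2016).

[TY] A. Tahzibi and J. Yang, *Invariance principle and rigidity of high entropy measures*, Trans. Amer. Math. Soc. 371 (2019).

[TV] F. Takens and E. Verbitskiy, *On the variational principle for the topological entropy of certain non-compact sets*, Ergodic Theory Dynam. Systems 23 (2003).

[TW] X. Tian and W. Wu, *Unstable entropies and dimension theory of partially hyperbolic systems*, arXiv:1811.03797.

[YZ] D. Yang and J. Zhang, *Non-hyperbolic ergodic measures and horseshoes in partially hyperbolic homoclinic classes*, J. Inst. Math. Jussieu 19 (2020).

[Yo] L.-S. Young, *Some large deviation results for dynamical systems*, Trans. Amer. Math. Soc. 318 (1990).
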